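# Leg-selective valence-bond liquid in a frustrated Kondo lattice: Proof of Kondo screening and nematic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frustrated periodic Anderson model on a triangular tube has a Kondo-screened valence-bond phase, previously obtained only in mean-field theory. The proof covers fillings between zero and one conduction electron per triangle, for hopping below a threshold independent of the tube length. The ground states break the threefold rotation symmetry. Two legs hold exactly one electron per site, all doping enters the third, and every other way of sharing the charge costs a finite energy. We also give pulse sequences that produce the required couplings in alkaline-earth atoms with either sign of exchange.

***Introduction.*** Frustration binds local moments to one another, while the Kondo effect binds them to conduction electrons, so the two normally compete [1]. Isaev and Rey [2] proposed an exception on a triangular tube lattice (TTL). There the conduction electrons can screen the choice among three valence-bond (VB) singlets of each triangle. Their evidence rested on a second-order Kondo lattice (KL) model, spin-polarized leads, and a uniform mean-field decoupling. In one dimension it gave a screened phase with nematic and chiral order.

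To our knowledge this phase has not been established beyond mean field. The closest rigorous results concern ferromagnetism in $SU(2)$ and $SU(N)$ Kondo chains [3,4]. They treat truncated strong-coupling Hamiltonians and give no threshold uniform in the length. Exact results at finite coupling use special structure, such as infinite repulsion [5] or a flat band [6]. Symmetry arguments constrain the insulating phases [7]. Numerical work finds a "spin-selective Kondo insulator," in which one spin species is exactly commensurate [8]. A recent stability theorem for gapless magnets [9] needs a Peierls condition, which a short-range chain lacks.

In this Letter we remove all three approximations of Ref. [2] at large but finite coupling. We prove that the screened nematic phase exists in arbitrarily long tubes, find its order parameter exactly, and show that a gap protects this value.

***Model: Anderson and Kondo lattices on a TTL.*** Take an open tube with rungs $y=1,\dots,L$ and legs $a=1,2,3$. Let $T=-t\sum_{ya\sigma}(c^\dagger_{ya\sigma}c_{y+1,a\sigma}+{\rm h.c.})$ with $t>0$. The Anderson model is

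$$H=T+\sum_y\Big[v\sum_{a\sigma}(c^\dagger_{a\sigma}d_{a\sigma}+{\rm h.c.})+J_H\mathbf S_d^2-\epsilon_dN_d+U\sum_{a<b}n^d_an^d_b\Big]_y, \tag{1}$$

with no doubly occupied $d$ orbitals. We assume that the ground states of an isolated triangle are the three two-electron singlets $|a\rangle$, labeled by the empty vertex. The associated KL model, with a Zeeman energy $h\ge0$, is

$$H_{\rm KL}=T+\sum_y\Big[hn_\downarrow-\sum_{ab\sigma}V_{ab}|a\rangle\langle b|\,c^\dagger_{a\sigma}c_{b\sigma}\Big]_y. \tag{2}$$

Here $V_{aa}=V_\parallel$ and $V_{a\ne b}=V_\perp$. We assume $V_\perp<0$ and $V_\parallel>V_\perp$, as is always the case when (2) comes from (1). The polarized model of Ref. [2] is the limit $h\to\infty$.

Define the leg charges $q_{ya}=1-n^c_{ya}-n^d_{ya}$, where $n^d_a=1-|a\rangle\langle a|$ in model (2). Both models conserve $Q_a=\sum_yq_{ya}$ and are invariant under permutations of the legs. The number of electrons added to a rung is $n_y=1-\sum_aq_{ya}$, and $N=\sum_yn_y$.

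After a shift of the chemical potential, the bracket in (2) is a sum of nonnegative terms:

$$R=(V_\parallel-V_\perp)\sum_{a\sigma}(1-|a\rangle\langle a|)c^\dagger_{a\sigma}c_{a\sigma}+|V_\perp|\sum_\sigma B^\dagger_\sigma B_\sigma+hn_\downarrow, \tag{3}$$

with $B_\sigma=\sum_a\langle a|c_{a\sigma}$. The first term vanishes only if every conduction electron occupies the leg of the empty vertex. Among such states, the second term penalizes all two-electron states and the symmetric one-electron state.

What remains are three *holes* $|a\rangle$, with charge $\mathbf q=\mathbf e_a$, and a screened *doublet* for each spin, with $\mathbf q=0$. We call $a$ the *flavor* of the hole. The doublet is spanned by

$$|s_a\sigma\rangle=\frac1{\sqrt6}\Big(3c^\dagger_{a\sigma}|a\rangle-\sum_bc^\dagger_{b\sigma}|b\rangle\Big),\qquad \langle s_a\sigma|s_b\sigma\rangle=-\tfrac12\quad(a\ne b). \tag{4}$$

Call a rung *low* if it is a hole or a doublet. The grand-canonical Hamiltonian is

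$$K=T+\sum_y(R_y-\nu n_y). \tag{5}$$

The operator $R$ equals $h$ on down-spin doublets and vanishes on the other low states. On their orthogonal complement $R\ge\Delta$, where $\Delta$ is a constant times $\min(V_\parallel-V_\perp,|V_\perp|)$. Between low states,

$$c_{a\sigma}\to\sqrt Z\,\psi_{a\sigma},\qquad\psi_{a\sigma}=|a\rangle\langle s_a\sigma|, \tag{6}$$

with $Z=2/3$.

For small $v$, the Anderson model (1) has exactly this structure, with dressed rung states, $h=0$, $\Delta$ of order $v^2$, and $Z>1/2$ (Supplement, Sec. I). The following theorem therefore covers both models. Put $\tau=Zt$.

***The Kondo-assisted VB phase.***

**Theorem.** *Fix $\delta\in(0,1)$ and let $|\nu|\le(2-\delta)\tau$. There are positive constants $c,\Delta_*,L_*$, depending only on $\delta$, such that the following holds for $\Delta\ge\Delta_*\tau$ and $L\ge L_*$.*

*(a) Every sector with two or more nonzero $Q_a$ lies at least $c\tau$ above the ground energy of $K$. Every ground state of definite charge has, for some leg $a$,*

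$$\mathbf Q=(L-N)\,\mathbf e_a,\qquad L-N\ge cL. \tag{7}$$

*(b) Such a ground state has the following properties, up to errors that vanish as $\Delta/\tau$ and $L$ tend to infinity at unrelated rates.*

- *The filling is $N/L=n\equiv\pi^{-1}\arccos(-\nu/2\tau)$.*
- *On any fixed number of consecutive rungs, the $n_y$ are distributed as in the spinless Fermi sea with hopping $\tau$ and chemical potential $\nu$ on the same chain.*
- *The mean fraction of rungs in $|a\rangle$ or $|s_a\sigma\rangle$ is one.*

By symmetry all three choices of $a$ occur, so the rotation symmetry is spontaneously broken. The order parameter $\mathbf Q/L$ has magnitude exactly $1-N/L$, with no corrections in $t/\Delta$. This is a rigorous orbital counterpart of the commensurability seen in Ref. [8]. Any mean filling in $(0,1)$ is reached for suitable $\delta$ and $\nu$, using mixtures of ground states at level crossings.

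Part (b) describes the screening. A fraction $n$ of the triangles is bound to an electron in the state $|s_a\sigma\rangle$, which resonates among all three VBs. These composites have the density correlations of a single Fermi sea with $k_F=\pi n$. This momentum counts both the $c$ and the $d$ electrons of the doped leg, whereas three decoupled polarized leads would have $k_F=\pi n/3$.

In model (2) the three VB weights tend to $1-n/3$, $n/6$ and $n/6$. The state $|s_a\sigma\rangle$ contains both chiralities equally. Thus the nematic order of Ref. [2] is confirmed, while the rung chirality tends to zero at strong coupling.

The mechanism resembles double exchange [10]. By (6), a hole of flavor $a$ can pass a doublet only through its component along $s_a$. A doublet between holes of different flavors cannot be aligned with both, so a flavor wall costs energy of order $t$.

The difficulty is that virtual excitations contribute an energy of order $Lt^2/\Delta$, far more than one wall. The proof (Supplement, Sec. II) confines a wall to a window of fixed size, at a cost that is small uniformly in $L$. It then removes the wall variationally.

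***Stability of the VB phase.*** The theorem survives arbitrary interactions between neighboring rungs that conserve $\mathbf Q$, respect leg permutations, and have norm at most $w\tau$. Here $w$ is small but independent of $L$, and the errors in (b) vanish when also $w\to0$. Examples are Coulomb repulsion, spin exchange and weak random rung potentials. An on-rung repulsion proportional to $n_y(n_y-1)$ may have any strength, since it is nonnegative and vanishes on low states. Hopping between legs is not covered.

***Implementation with alkaline-earth atoms.*** The optical lattice of Ref. [2] realizes the polarized model with rung interaction $-VB^\dagger B$, plus an on-rung repulsion. Screening there requires $V>0$, which excludes $^{87}$Sr and $^{173}$Yb. Pulse averaging [11] lifts this restriction. Other ways to alter atomic Kondo couplings by driving appear in Ref. [12].

A field that addresses only the $^3P_0$ nuclear spin acts on the localized triplet $|a\rangle$ as an $SU(3)$ generator. It should be strong compared with $|V|$ and weak compared with the splitting of the localized pair. In a frame rotated by $\mathcal U$, the operator $B$ becomes $B_{\mathcal U}=\sum_a\langle a|\mathcal U^\dagger c_a$. Let $X|a\rangle=|a+1\rangle$ and $\Omega|a\rangle=e^{2\pi ia/3}|a\rangle$. Then

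$$\sum_{k=0}^2B^\dagger_{X^j\Omega^k}B_{X^j\Omega^k}=3\sum_a|a+j\rangle\langle a+j|\,c^\dagger_ac_a .$$

Spending equal times in the frames listed below gives model (2), up to a chemical potential.

| Bare sign | Frames | $V_\perp$ | $V_\parallel-V_\perp$ |
|---|---|---|---|
| $V>0$ | $\Omega,\ \Omega^2$ | $-V/2$ | $3V/2$ |
| $V<0$ | $1$ and the six $X^j\Omega^k$ with $j\ne0$ | $V/7$ | $-3V/7$ |

Both cycle-averaged Hamiltonians satisfy the theorem for small $t/|V|$. We have not analyzed heating at finite pulse rates.

***Discussion.*** Kondo screening of frustration-induced singlets is thus a property of the Anderson model itself. At strong coupling it comes with a saturated, leg-selective order that breaks a discrete symmetry.

Our threshold $\Delta_*$ is finite but far too large to locate the transition found in Ref. [2]. The theorem does not determine the spin state of the doublets or the asymptotic decay of correlations. Higher dimensions and the undriven $SU(3)$-symmetric point are outside its scope.

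---

# Supplementary material

## I. Rung states of the Anderson model

Let $\Delta_1,\Delta_3>0$ be the energies needed to remove or add one electron to a singlet triangle. Within the singlet space,

$$d^\dagger_{b\sigma'}d_{a\sigma}\to\tfrac12\delta_{\sigma\sigma'}|a\rangle\langle b|,\qquad d_{a\sigma}d^\dagger_{b\sigma'}\to-\tfrac12\delta_{\sigma\sigma'}|a\rangle\langle b|\qquad(a\ne b).$$

For $a=b$ these operators become $\frac12\delta_{\sigma\sigma'}(1-|a\rangle\langle a|)$ and $\delta_{\sigma\sigma'}|a\rangle\langle a|$. The second-order Hamiltonian of one rung is

$$-\frac{v^2}{\Delta_3}\sum c^\dagger_{a\sigma}d_{a\sigma}d^\dagger_{b\sigma'}c_{b\sigma'}-\frac{v^2}{\Delta_1}\sum d^\dagger_{b\sigma'}c_{b\sigma'}c^\dagger_{a\sigma}d_{a\sigma}.$$

Up to a constant and a chemical potential, this is the interaction in (2), with

$$V_\parallel=v^2\Big(\frac1{\Delta_3}+\frac1{2\Delta_1}\Big),\qquad V_\perp=-\frac{v^2}2\Big(\frac1{\Delta_1}+\frac1{\Delta_3}\Big).$$

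At $\Delta_1=\Delta_3$ we find $V_\perp/V_\parallel=-2/3$. The main text of the preprint of Ref. [2] has $-1/3$. Both values satisfy our assumptions.

A rung is finite dimensional, so for small $v$ higher orders are $o(v^2)$. They cannot split the three holes, which are related by permutations. Nor can they split the four doublet states, which form an irreducible representation of $S_3\times SU(2)$. A chemical potential of order $v^2$ makes these two levels exactly degenerate. All other levels then lie higher by at least a constant times $v^2$.

By charge conservation, the only low state that $c_{a\sigma}$ produces from a doublet is $|a\rangle$. Both $c_{a\sigma}$ and $|a\rangle$ are even under exchange of the other two legs. Hence only the even doublet vector, which we call $s_a$, contributes. The three such vectors are at $120^\circ$ to each other. This proves (6) and the overlaps in (4), with $Z\to2/3$ as $v\to0$.

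## II. Ground states of the lattice

Set $\tau=1$. The constants $C,c_0,c_1,\gamma$ are positive and depend only on $\delta$, and $L$ is large. Write $\mathcal E=\langle K-E_0\rangle\ge0$, where $E_0$ is the ground energy. States may be taken to commute with $N$.

Define the *heights* $\mathbf Q(y)=\sum_{x\le y}\mathbf q_x$. Rung terms conserve all heights, and a hop across the bond $(y,y+1)$ changes only $\mathbf Q(y)$. We use two elementary inequalities.

The first is the IMS localization formula [13]. Let $\chi_i$ be real functions of the heights with $\sum_i\chi_i^2=1$. Suppose the vector $(\chi_i)$ changes by at most $d_y$ under a hop across bond $y$. Then

$$\sum_i\mathcal E(\chi_i\phi)\le\mathcal E(\phi)+C\|\phi\|^2\sum_yd_y^2. \tag{S1}$$

Indeed, $K-\sum_i\chi_iK\chi_i$ is obtained by multiplying each matrix element of $K$ by half the squared change of $(\chi_i)$. The same bound holds for the operators $G_\theta$ defined below.

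For the second, let $H\ge0$ and let $\Pi$ be a projector. In any normalized state,

$$\langle\Pi H\Pi\rangle\le\langle H\rangle+2\|\Pi H(1-\Pi)\|\,\langle1-\Pi\rangle^{1/2}. \tag{S2}$$

### A. Comparison with spinless fermions

Let $A_{yy'}=-\delta_{|y-y'|,1}-\nu\delta_{yy'}$ on the chain, with positive and negative parts $A=A_+-A_-$. Then

$$(A_\pm)_{yy}\ge\gamma\quad\text{for all }y.$$

To see this, note that the spectral measure of the adjacency matrix at $y$ is symmetric and supported in $[-2,2]$. Counting closed walks, its $2k$-th moment is at least the $k$-th Catalan number when $L>2k$. For a suitable fixed $k$ this exceeds $2(2-\delta/2)^{2k}$. Both tails beyond $\pm(2-\delta/2)$ therefore have weight bounded below.

A *profile* is a function $0\le\theta_y\le1$. On an interval of low rungs containing its support, define

$$G_\theta=-\sum_{ya\sigma}\theta_y\theta_{y+1}(\psi^\dagger_{ya\sigma}\psi_{y+1,a\sigma}+{\rm h.c.})+\sum_y\theta_y^2\big[(A_-)_{yy}-\nu n_y\big].$$

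The same expression for spinless fermions $f_y$ is

$$F_\theta=\sum_{yy'}\theta_y\theta_{y'}\big[(A_+)_{yy'}f^\dagger_yf_{y'}+(A_-)_{yy'}f_{y'}f^\dagger_y\big]\ge0. \tag{S3}$$

The Fermi sea (FS) of $A$ has one-body density matrix $\Gamma=1_{A<0}$. Since $A_-=-A\Gamma$,

$$\langle F_\theta\rangle_{\rm FS}=\sum_y(\theta_{y+1}-\theta_y)^2\,\Gamma_{y,y+1}\le\sum_y(\theta_{y+1}-\theta_y)^2. \tag{S4}$$

Suppose that $\theta=1$ on a set $S$ and that a vector $u$ has definite occupations on $S$. Then the off-diagonal terms in (S3) involving $S$ have zero expectation, and the terms outside $S$ still have a nonnegative sum. Thus

$$\langle u,F_\theta u\rangle\ge\gamma|S|\,\|u\|^2. \tag{S5}$$

As in Ref. [14], we separate positions from internal states. Write a state as $\phi(x)$, where $x$ records which rungs are doublets. The vector $\phi(x)$ holds the hole flavors and the doublet states, each numbered from left to right. It also includes a purifying factor if the state is mixed.

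A hop produces no fermion sign and preserves the flavor sequence. When a hole of flavor $a$ passes a doublet, it applies to that doublet the projector $\Pi_a$ onto $s_a$. Hence, with $u(x)=\|\phi(x)\|$,

$$\langle\phi,G_\theta\phi\rangle\ge\langle u,F_\theta u\rangle\ge0. \tag{S6}$$

### B. Energy of a flavor wall

Fix $r=\lceil8/\gamma\rceil$.

**Lemma 1.** *Let $\theta=1$ on an interval $Y$ and on $r+3$ further sites on one side of it. Let $\phi$ be normalized, with a definite flavor sequence. If holes $j$ and $j+1$ have different flavors and lie in $Y$ with certainty, then $\langle G_\theta\rangle\ge c_0$.*

*Proof.* Suppose $\varepsilon=\langle G_\theta\rangle\le1$, and let $P$ be the probability with weights $u(x)^2$. By reflection, take the extra sites to be on the right. Let $y$ be the position of hole $j$.

*Long runs.* Call $x$ *frozen* if the sites $y+1,\dots,y+r$ are all holes or all doublets. Classify the frozen configurations by $y$ and by this type, and put all others in one further class. Only hops across $(y-1,y)$, $(y,y+1)$ and $(y+r,y+r+1)$ can change the class. The part of $F_\theta$ connecting different classes therefore has norm at most 3. By (S5), $\varepsilon\ge\gamma rP({\rm frozen})-3$, so $P({\rm frozen})\le1/2$.

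*Moves.* For an unfrozen configuration, let $z$ be the number of doublets between holes $j$ and $j+1$, if this is positive. Otherwise let $-z$ be the number of holes between hole $j+1$ and the next doublet. Thus $|z|<r$. Let $X_z$ be the set of such configurations with $y\in Y$.

Define a move $M$ on $X_z$ as follows.

- For $z\ge2$, move hole $j$ one step right.
- For $z\le0$, move the first doublet after hole $j+1$ one step left.
- For $z=1$ there are two moves: exchange the enclosed doublet with either hole.

Each move is a single hop and is injective. In the first two cases it brings $z$ one step closer to 1. We claim that for $0<\eta<1$,

$$P\{x\in X_z:\ u(Mx)<\eta u(x)\}\le C(\eta+\varepsilon/\eta). \tag{S7}$$

Define $u'(Mx)=u(x)$ for $x\in X_z$, and $u'=0$ elsewhere. Hops farther than $r+3$ from hole $j$ preserve $X_z$ and commute with $M$. Each configuration has at most $C$ other hops, and $M$ leaves the diagonal of $F_\theta$ unchanged. Consequently

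$$\langle u',F_\theta u'\rangle\le\langle1_{X_z}u,F_\theta1_{X_z}u\rangle+C\le C,$$

where the last step uses (S2).

Put $\xi=u-2\eta u'$. On the set in (S7), $\xi(x)=u(x)$ and $\xi(Mx)<-\eta u(x)$. If that set has probability $p$, replacing $\xi$ by $|\xi|$ lowers the energy by at least $4\eta p$. Since $F_\theta\ge0$,

$$4\eta p\le\langle\xi,F_\theta\xi\rangle\le2\varepsilon+C\eta^2.$$

This proves (S7).

*The frustrated doublet.* Let the two flavors be $a\ne b$. For $x\in X_1$, let $x_a,x_b$ be the results of the two moves, with amplitudes $u_a,u_b$. These hops contribute

$$-2\,{\rm Re}\,\langle\phi(x),\Pi_a\phi(x_a)+\Pi_b\phi(x_b)\rangle\ge-2u(x)\sqrt{u_a^2+u_b^2+u_au_b},$$

because both projectors act on the same doublet and $\|\Pi_a\Pi_b\|=1/2$. This exceeds the value $-2u(x)(u_a+u_b)$ used in (S6) by at least $\frac12u(x)\min(u_a,u_b)$. The sum of these excesses is at most $\varepsilon$. Together with (S7) at $\eta=\sqrt\varepsilon$, this gives $P(X_1)\le C\sqrt\varepsilon$.

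For $z\ne1$, let $z'$ be the next value toward 1. By (S7),

$$P(X_z)\le C(\eta+\varepsilon/\eta)+\eta^{-2}P(X_{z'}).$$

Optimizing $\eta$ gives $P(X_z)\le C[\varepsilon+P(X_{z'})]^{1/3}$. At most $r$ iterations are needed, so $\sum_zP(X_z)\to0$ uniformly as $\varepsilon\to0$. This sum is at least $1/2$, and therefore $\varepsilon\ge c_0$. ∎

To apply Lemma 1 we need to fix the labels of the holes in a region.

**Lemma 2.** *Let $J$ be an interval with adjacent margins $Y_\pm$ of $\ell$ sites, and let all these rungs be low. At a cost $C/\ell$ in (S1), a state can be split into pieces with the following property. In each piece, a fixed range of hole labels includes every hole in $J$, and all holes in that range lie in $Y_-\cup J\cup Y_+$. The same holds for doublets. No margin is needed at an end of the chain.*

*Proof.* Let $\mathcal N(y)$ count the holes up to $y$. For doublets take $\mathcal N(y)=\sum_{x\le y}n_x$, and give the doublet at $y$ the label $\mathcal N(y)$. The averages $\mathcal N_\pm$ over $Y_\pm$ are changed only by hops on $2\ell$ bonds, each time by $1/\ell$.

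Choose a Lipschitz function $\chi$, vanishing outside $(-1,1)$, with $\sum_{k\in\mathbb Z}\chi(s-k)^2=1$. Localize with $\chi(\mathcal N_--k)\chi(\mathcal N_+-k')$. Since $\mathcal N$ is nondecreasing on low rungs, the labels $k+1,\dots,k'$ have both properties. At an end of the chain use $k=0$, or the conserved total for $k'$. ∎

Call $J$ *pure* if it contains a hole and, for one flavor $a$, all its rungs are in $|a\rangle$ or $|s_a\sigma\rangle$.

**Lemma 3.** *Let $\ell\ge r+3$. Suppose $\theta=1$ on all sites within $2\ell$ of $J$, and that these do not include both ends of the chain. In a normalized state with $\langle G_\theta\rangle=\varepsilon$,*

$$P(\text{two flavors occur in }J)\le C(\varepsilon+1/\ell).$$

*If $|J|\ge\ell$, the same bound holds for $P(\text{no hole in }J)$, and*

$$P(J\text{ is not pure})\le C(\varepsilon+1/\ell)^{1/2}.$$

*Proof.* If a margin does not fit, extend $J$ to that end of the chain for the first bound. Apply Lemma 2 and decompose by flavor sequence. In each piece, either the selected labels have one flavor or Lemma 1 applies. Summing over pieces gives the first bound.

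The projector onto "no hole in $J$" fails to commute with only two bonds. Equations (S2), (S5) and (S6) give $\gamma|J|\,P(\text{no hole})\le\varepsilon+C$.

The states with exactly one flavor in $J$ split into orthogonal subspaces $(a,O)$. Here $a$ is the flavor, $O$ is the set of sites whose doublet is orthogonal to $s_a$, and the other doublets lie along $s_a$. A hop of an $a$-hole preserves $O$. A hop that brings in another flavor, or removes the last hole, leaves this family altogether.

Hence $G_\theta$ does not couple different $(a,O)$, and it couples their sum to the rest only through two bonds. By (S5) and (S6), it is at least $\gamma$ on each subspace with $O\ne\emptyset$. Equation (S2) and the first two bounds now give the last one. ∎

### C. Passing to finite coupling

**Lemma 4.** *Fix a length $m$ and $\eta>0$, and let $\Delta$ and $L$ be large enough in terms of $\delta,m,\eta$. Let $I$ be an interval of at most $m$ rungs, and let $\rho$ be a normalized state with $\mathcal E(\rho)\le1$. Then there are a profile $\theta$, equal to 1 on $I$, and a state $\rho'$, low on the support of $\theta$, such that*

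$$\langle G_\theta\rangle_{\rho'}\le\mathcal E(\rho)+\eta.$$

*Probabilities of spin-independent events in $I$ differ by at most $\eta$ between $\rho$ and $\rho'$.*

*Proof.* Take $\ell$ large. Place a zone of $6\ell^2$ sites on each side of $I$. Let $\Lambda$ consist of $I$, the zones, and $\ell+1$ more sites on each side. If there is no room on one side, extend $I$ to that end and omit the construction there. For large $L$ this happens on at most one side, and $|\Lambda|\le m+C\ell^2$.

*Step 1: remove high rungs.* Let $\Pi_\Lambda$ project onto low rungs throughout $\Lambda$, and let $K_{\rm out}$ contain the terms not touching $\Lambda$. Filling $\Lambda$ with holes shows that $E_0\le\min K_{\rm out}$. Also $K\ge K_{\rm out}+\Delta(1-\Pi_\Lambda)-C|\Lambda|$. Thus

$$\langle1-\Pi_\Lambda\rangle\le C|\Lambda|/\Delta. \tag{S8}$$

Project with $\Pi_\Lambda$ and normalize. By (S2), $\mathcal E$ rises by at most $C|\Lambda|^{3/2}\Delta^{-1/2}$. From now on $K$ is compressed to this subspace, where it is still at least $E_0$.

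*Step 2: polarize the spins.* Apply Lemma 2 for doublets to the union of $I$ and the zones. In each piece, reset the spins of the selected labels to up. These doublets never reach a bond leaving $\Lambda$, and hops inside $\Lambda$ preserve their order. The reset therefore preserves the hopping energy and cannot raise the Zeeman energy.

Take the mixture of the resulting pieces. It has $R_y=0$ in $I$ and in the zones, at a cost $C/\ell$. Spin-independent probabilities in $I$ are unchanged.

*Step 3: find a pure block on each side.* Let $D$ be one zone. Replace it by the restricted Fermi sea built from $|1\rangle$ and $|s_1\!\uparrow\rangle$. This cannot bring the energy below $E_0$, and the two boundary bonds change it by at most $C$. With (S4), we conclude that $\langle G_{1_D}\rangle\le C$.

Choose $\ell$ profiles with $\sum_i\theta_i^2=1_D$. Each has a plateau of at least $5\ell$ sites, and neighboring profiles cross over as cosine and sine across $\ell$ sites. On each bond inside $D$, $\sum_i\theta_{i,y}\theta_{i,y+1}=1+O(\ell^{-2})$. Hence $\sum_i\langle G_{\theta_i}\rangle\le C$, and some term is at most $C/\ell$.

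By Lemma 3, the central $\ell$ sites of that plateau are pure except with probability $C\ell^{-1/2}$. Call these blocks $J_-$ and $J_+$ in the two zones.

Project onto the subspaces where $J_-$ and $J_+$ are pure, with flavors $a$ and $b$. Let $\rho'$ be the normalized mixture over $(a,b)$. No hop connects different pairs $(a,b)$, and only four bonds can destroy purity. By (S2), this step costs at most $C\ell^{-1/4}$. Probabilities in $I$ change by at most $C\ell^{-1/2}$.

*Step 4: insert a Fermi sea.* Put $\theta_y=\sin\alpha_y$. The angle rises linearly from 0 at the outer end of each block to $\pi/2$ at its inner end. It equals $\pi/2$ between the blocks and 0 beyond them.

We build a trial state from each component $(a,b)$ of $\rho'$. Permute the legs on $J_+$ and on all rungs to its right, so that $b$ becomes $a$. Replace the rungs between the blocks by holes $|a\rangle$. By symmetry, this affects only terms involving a site with $\cos\alpha_y=0$.

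Every rung from $J_-$ to $J_+$ now lies in the span of $|a\rangle$ and $|s_a\!\uparrow\rangle$, so it is a spinless mode $f_y$. Attach an independent Fermi sea $f'_y$, apply the unitary rotation

$$f_y\to\cos\alpha_y\,f_y+\sin\alpha_y\,f'_y,$$

and trace out $f'$. This is a form of localization in Fock space [15].

The outermost modes are not rotated, so the exterior terms are unchanged. Cross terms vanish because $\langle f'_y\rangle=0$. Each interior hopping energy becomes $\cos\alpha_y\cos\alpha_{y+1}$ times its value in $\rho'$, plus $\theta_y\theta_{y+1}$ times its Fermi-sea value. Densities transform in the same way.

On the ramps $\cos\alpha_y\cos\alpha_{y+1}=1-\theta_y\theta_{y+1}+O(\ell^{-2})$, and elsewhere there is no error. Therefore

$$0\le\mathcal E({\rm trial})\le\mathcal E(\rho')-\langle G_\theta\rangle_{\rho'}+\langle F_\theta\rangle_{\rm FS}+C/\ell.$$

By (S4), $\langle G_\theta\rangle_{\rho'}\le\mathcal E(\rho')+C/\ell$. Choosing first $\ell$ and then $\Delta$ large completes the proof. ∎

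### D. A gap independent of the length

Fix a sector with at least two nonzero $Q_a$. Extend the heights by $\mathbf Q(y)=0$ for $y\le0$ and $\mathbf Q(y)=\mathbf Q$ for $y\ge L$. Set $g(y)=1$ if at least two components of $\mathbf Q(y)$ are nonzero, and $g(y)=0$ otherwise. Thus $g$ passes from 0 to 1 along the chain.

For an interval $I\subset\mathbb Z$, let $\bar g_I$ be the mean of $g$, and put $b_I=\min(\bar g_I,1-\bar g_I)$. Take $m$ to be a large multiple of 32, and define

$$m_k=2^km,\qquad\sigma_k=2^{-k/4}/64,\qquad\beta_0=\tfrac18,\qquad\beta_{k+1}=\beta_k+\sigma_k.$$

Then $\beta_k<1/4$ for all $k$. Let $\lambda_k$ be the infimum of $\mathcal E$ over intervals $I$ of length $m_k$ and unit vectors of the sector supported on $\{b_I\ge\beta_k\}$.

*Smallest scale.* Divide an interval $I$ of length $m$ into 32 equal blocks. If $b_I\ge1/8$, at least one of the following holds:

1. $I$ contains a rung that is not low.
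2. Two flavors occur in $I$.
3. Some block lies within the chain and contains no hole.

Indeed, suppose the first two fail. Then only one component $Q_a(y)$ varies in $I$, and it is nondecreasing. Since $g$ is not constant, exactly one of the other components is nonzero. Hence $g=0$ precisely where $Q_a(y)=0$. This set is an interval of at least $m/8$ sites, and it excludes $y\le0$ and $y\ge L$. It has no hole after its first site, so the third alternative holds.

Suppose $\mathcal E\le1$. Apply Lemma 4 with $\eta=1/m$ to the rungs within $m/16$ of $I$, and then Lemma 3 with $\ell=m/32$. The three alternatives have total probability at most $C(\mathcal E+1/m)$. Thus

$$\lambda_0\ge c_1-C/m, \tag{S9}$$

once $\Delta$ and $L$ are large in terms of $m$. The constants $c_1$ and $C$ do not depend on $m$.

*Doubling the scale.* Let $I$ have length $m_{k+1}$. Let $I_1,I_2,I_3$ be its left, central and right subintervals of length $m_k$. If $b_I\ge\beta$ with $\beta\le1/4$, then some $b_{I_i}\ge\beta$.

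To see this, suppose both outer halves fail. Then one has mean below $\beta$ and the other has mean above $1-\beta$. The central interval contains half of each. Its mean therefore lies between $\frac12-\beta$ and $\frac12+\beta$, and hence in $[\beta,1-\beta]$.

Let $w_i$ be $(b_{I_i}-\beta_k)/\sigma_k$, truncated to $[0,1]$. Set $w_0=1-\max_{i\ge1}w_i$ and $\chi_i=w_i/(\sum_{j=0}^3w_j^2)^{1/2}$. The denominator is at least $1/2$.

On $\{b_I\ge\beta_{k+1}\}$ we have $\chi_0=0$. Each other $\chi_i$ is supported on $\{b_{I_i}\ge\beta_k\}$. At most $m_{k+1}$ bonds change these functions, each by at most $C/(\sigma_km_k)$. By (S1),

$$\lambda_{k+1}\ge\lambda_k-\frac{C}{\sigma_k^2m_k}\ge\lambda_k-\frac Cm\,2^{-k/2}.$$

The losses are summable, so (S9) gives $\lambda_k\ge c_1-C/m$ for every $k$. Fix $m$ so that this is at least $c_1/2$, and then fix $\Delta_*$ and $L_*$.

Finally, take $m_k\ge8L$ and center $I$ at the left end of the chain. Then $b_I\ge1/4$ throughout the sector, so the whole sector has $\mathcal E\ge c_1/2$. Since $\sum_aQ_a=L-N$, this proves part (a) except for the bound $L-N\ge cL$.

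### E. Local structure and stability

Apply Lemma 4 to a ground state. By (S6), the square root $u$ of the position distribution in $\rho'$ obeys $\langle u,F_\theta u\rangle\le\eta$.

For $0<\kappa<\delta/2$, let $\Gamma_+=1_{A>\kappa}$ and $\Gamma_-=1_{A<-\kappa}$. Write $f(\zeta)$ for the annihilator of the orbital $\zeta$, and $\delta_y$ for the orbital at $y$. Equation (S3) and the Cauchy–Schwarz inequality give

$$\|f(\theta\Gamma_+\delta_y)u\|^2\le\eta/\kappa,\qquad\|f^\dagger(\theta\Gamma_-\delta_y)u\|^2\le\eta/\kappa.$$

For $y\in I$, we have $\delta_y=\theta\Gamma_+\delta_y+\theta\Gamma_-\delta_y$ up to a vector of squared norm $C(\kappa+1/L)$. This holds because at most $C(\kappa L+1)$ eigenvalues of $A$ lie in $[-\kappa,\kappa]$, and the squared eigenfunctions are at most $2/L$.

In a fixed product of fermion operators on $I$, split the leftmost factor in this way. One part nearly annihilates the bra. Anticommute the other part to the right, where it nearly annihilates the ket. This yields Wick's recursion, with contractions given by the entries of $\Gamma_\pm$. The errors are of order $(\eta/\kappa)^{1/2}+(\kappa+1/L)^{1/2}$.

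Choosing $\kappa=\sqrt\eta$ proves the Fermi-sea statement in (b), uniformly in the position of $I$. Averaging the density gives $N/L\to n$. Since $n$ is bounded away from 1, enlarging $\Delta_*$ and $L_*$ and reducing $c$ gives $L-N\ge cL$.

Next divide the chain into blocks of $\ell$ sites, ignoring a remainder. By Lemmas 3 and 4, for large $\Delta$ and $L$ each block is pure except with probability $C\ell^{-1/2}$. By (S8), a given rung fails to be low with probability at most $C/\Delta$.

For $b\ne a$, the identity $Q_b=0$ therefore bounds the mean number of $b$-holes by $CL/\Delta$. The mean fraction of blocks that are pure with flavor $b$ is then at most $C\ell/\Delta$. Letting $\Delta,L\to\infty$ and then $\ell\to\infty$ completes part (b). ∎

For the perturbations described in the main text, delete the terms touching $\Lambda$ at the start of Lemma 4. This changes $\mathcal E$ by at most $C|\Lambda|w$. The remaining terms commute with the spin reset and are invariant under the leg permutation in Step 4. Each perturbing term changes only one height, so (S1) and Sec. D are unchanged. Only a fixed $|\Lambda|$ is needed for part (a), and therefore the allowed $w$ is independent of $L$.
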